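\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\tfra}{\tilde{\mathfrak{a}}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\br}[1]{\langle #1\rangle}
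\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Well-posedness of stochastic porous media equations]
{A short proof of well-posedness for stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dareiotis, Gerencs\'er and Gess on
existence, uniqueness and $L_1$-contraction of entropy solutions to stochastic
porous media equations, for all $m>1$ and $1/2$-H\"older noise coefficients.
Freezing the noise exhibits every solution as a limit of processes to which
It\^o's formula applies, so the time variable need not be doubled.
The argument yields uniqueness even among distributional solutions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
du&=\Delta A(u)\,dt+\sum_{k=1}^\infty\sigma^k(x,u)\,d\beta^k(t)
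&\quad&\text{on }(0,T)\times\T^d,\\
u(0)&=\xi&&\text{on }\T^d,
\end{aligned}
\end{equation}
whose prototype is the stochastic porous medium equation, $A(r)=|r|^{m-1}r$.
Dareiotis, Gerencs\'er and Gess \cite{DGG} proved that for every $m>1$, and for
$\sigma$ as rough as $1/2$-H\"older in $u$, this problem has a unique entropy
solution, and that the solution map is an $L_1$-contraction. We reprove this
theorem (Theorem \ref{thm:main}). Their stability theorem
(Theorem \ref{thm:stability}) then takes a few more lines.

In \cite{DGG} two entropy inequalities are compared by doubling both space and
time. Doubling time inserts an anticipating random variable into a stochastic
integral. Much of the work there goes into the resulting term, which is
controlled by an auxiliary condition, the $(\star)$-property, that has to be
verified for approximations and carried to their limit.

We do not compare entropy inequalities at all. Given a solution $u$, we freeze
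its noise and solve
\[
dv_n=\Delta A_n(v_n)\,dt+\sigma^k(x,u)\,d\beta^k,\qquad v_n(0)=\xi,
\]
where $A_n$ is a non-degenerate approximation of $A$. The equation for $v_n-u$
has no stochastic part, so $v_n\to u$ by monotonicity. Thus \emph{every}
solution is a limit of $H^1$-valued processes which solve non-degenerate
versions of \eqref{eq:main} up to a small error in the noise. Two such processes
can be compared at equal times by It\^o's formula. This comparison
(Theorem \ref{thm:contraction}) gives existence, uniqueness, contraction and
stability.

Along with the doubling of time and the $(\star)$-property, several other steps
of \cite{DGG} disappear: the analysis of the initial trace, the truncation of
$\xi$, the separate treatment of the exponent $1/2$, and the appeal to the
solvability of quasilinear equations with nonlinear noise from \cite{DHV}.
From SPDE theory we use only the existence theorem for monotone equations and
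It\^o's formula, both stated in Section \ref{sec:tools}. The result is also
somewhat stronger. Uniqueness holds among all distributional solutions in
$L_{m+1}$, no quantitative lower bound on $A'$ is needed, and the exponent $1/2$
is allowed for $x$-dependent $\sigma$.

\subsection{Literature}
The theory of monotone operators in $H^{-1}$ \cite{KR,LR} covers
\eqref{eq:main} when the noise is Lipschitz in $H^{-1}$. For Nemytskii operators
this essentially means that $\sigma$ is affine in $u$; see the discussion in
\cite{Tolle}. For nonlinear $\sigma$ one turns to $L_1$-methods, which descend
from Kru\v{z}kov \cite{Kru}. In the entropy approach, the anticipating term was
handled through a strong entropy condition by Feng and Nualart \cite{FN}, and
through comparison with viscous solutions by Bauzet, Vallet and Wittbold
\cite{BVW}. The $(\star)$-property is a condition of the former kind. It remains
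the basis of the extensions of \cite{DGG} to gradient noise \cite{DG}, bounded
domains \cite{DGT} and obstacle problems \cite{LT,DL}. The kinetic approach
\cite{DV,DHV,GH} works at equal times, but requires kinetic measures and an
additional variable. For the porous medium operator, \cite{GH} covers $m>2$,
and \cite{FG} treats non-negative solutions with square-root noise. Closest in
spirit to this note is the work of Hofmanov\'a and Zhang \cite{HZ} on
non-degenerate equations. They prove uniqueness directly from It\^o's formula,
and existence by smoothing a coefficient until the variational theory applies.

Several ingredients below are borrowed, although we include their proofs.
From \cite{DGG} we keep the doubling in space, the estimate on $\sqrt{A'}$ that
reaches all $m>1$ (recast as \eqref{eq:modulus}), and the coupling of the two
small parameters. Existence through a Cauchy sequence is also found there and in
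\cite{DHV}. Completing the square with $\sqrt{A'}$ follows Chen and Perthame
\cite{CP}, and our approximation of the absolute value is a variant of that of
Yamada and Watanabe \cite{YW}. Lemma \ref{lem:H-1} is the classical
$H^{-1}$-estimate, see \cite{Vaz,LR}. That weak solutions are entropy solutions
when $A$ is strictly increasing has a deterministic precedent in \cite{Car}.
Freezing the noise is routine in fixed point arguments, but we are not aware of
its earlier use as a substitute for the doubling of time.

\subsection{Notation}
The $\beta^k$ are independent Wiener processes with respect to a filtration
$(\cF_t)_{t\in[0,T]}$ on $(\Omega,\cF,\mathbb P)$ satisfying the usual
conditions. The set $\Omega_T=\Omega\times[0,T]$ carries the predictable
$\sigma$-algebra. We put
\[
\bL_p=L_p(\Omega_T\times\T^d),\qquad \bH^1=L_2(\Omega_T;H^1(\T^d)),
\]
and denote by $\|\cdot\|_p$ the $\bL_p$-norm of functions with values in $\R$,
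$\R^d$ or $l_2$. Integrals over $[0,T]$ and $\T^d$ are abbreviated to $\int_t$
and $\int_x$, and $(f,g)=\int_xfg$. We write $\br r=1+|r|$, $f^y(x)=f(x+y)$, and
$\sigma(u)$ for $\sigma(x,u(t,x))$. A repeated index $k$ is summed. For
$\eps\in(0,1]$, $\rho_\eps$ is a standard mollifier on $\T^d$: a smooth
probability density supported in $\{|y|\leq\eps\}$, with
$\int_x|\Delta\rho_\eps|\leq N\eps^{-2}$. Constants $N$ may change from line to
line, but do not depend on approximation parameters unless a subscript says so.

Let $w,z\in\bL_1$, let $h\in\bL_2$ be $l_2$-valued, and let
$w_0\in L_2(\Omega\times\T^d)$ be $\cF_0$-measurable. The equation
\begin{equation}\label{eq:generic}
dw=\Delta z\,dt+h^k\,d\beta^k,\qquad w(0)=w_0,
\end{equation}
always includes these requirements, and means that for every
$\varrho\in C^\infty(\T^d)$
\begin{equation}\label{eq:weak}
(w(t),\varrho)=(w_0,\varrho)+\int_0^t(z,\Delta\varrho)\,ds
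+\int_0^t(h^k,\varrho)\,d\beta^k\qquad\text{for a.e. }(\omega,t).
\end{equation}

\section{Formulation and main results}

Fix $m>1$, $K\geq1$ and $\bar\kappa\in((m\wedge2)^{-1},1]$. Problem
\eqref{eq:main} is referred to as $\cE(A,\sigma,\xi)$. For $f\in C_b(\R)$ let
\[
\fra=\sqrt{A'},\qquad \Psi_f(r)=\int_0^rf(s)\fra(s)\,ds,\qquad\Psi=\Psi_1 .
\]

\begin{assumption}\label{as:A}
\leavevmode
\begin{enumerate}[(a)]
\item $A:\R\to\R$ is strictly increasing and differentiable, $A(0)=0$, and
$\fra$ is differentiable on $\R\setminus\{0\}$, with
\[
\fra(0)\leq K,\qquad|\fra'(r)|\leq K|r|^{\frac{m-3}{2}}\quad\text{for }r\neq0.
\]
\item $\xi\in L_{m+1}(\Omega\times\T^d)$ is $\cF_0$-measurable.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:noise}
For all $x,y\in\T^d$ and $r,s\in\R$ with $|r-s|\leq1$, the map
$\sigma:\T^d\times\R\to l_2$ obeys
\[
|\sigma(x,r)|\leq K\br r,\qquad
|\sigma(x,r)-\sigma(y,s)|\leq K|r-s|^{1/2}+K\br r|x-y|^{\bar\kappa}.
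\]
\end{assumption}

\begin{remark}
The hypotheses of \cite{DGG} imply these. There $A$ is also odd, and $\fra$ and
the increments of $\Psi$ obey lower bounds. Moreover, either the exponent $1/2$
is replaced by a larger one, or $\sigma$ is independent of $x$.
\end{remark}

Entropy solutions are defined as in \cite{DGG}.

\begin{definition}\label{def:solution}
A \emph{weak solution} of $\cE(A,\sigma,\xi)$ is a process $u\in\bL_{m+1}$
satisfying \eqref{eq:main} in the sense of \eqref{eq:weak}. An
\emph{entropy solution} is a process $u$ with the following properties.
\begin{enumerate}[(i)]
\item $u\in\bL_{m+1}$.
\item $\Psi_f(u)\in\bH^1$ and $\nabla\Psi_f(u)=f(u)\nabla\Psi(u)$ whenever
$f\in C_b(\R)$.
\item Let $\eta\in C^2(\R)$ be convex with $\eta''$ of compact support, let
$q_\eta'=\eta'\fra^2$, and let $\phi=\varphi\varrho\geq0$, where
$\varphi\in C^1_c([0,T))$ and $\varrho\in C^\infty(\T^d)$. Then, almost surely,
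\begin{equation}\label{eq:entropy}
\begin{aligned}
&-\int_{t,x}\eta(u)\partial_t\phi+\int_{t,x}\phi\,\eta''(u)|\nabla\Psi(u)|^2
\leq\int_x\eta(\xi)\phi(0)+\int_{t,x}q_\eta(u)\Delta\phi\\
&\qquad\qquad+\frac12\int_{t,x}\phi\,\eta''(u)|\sigma(u)|^2
+\int_0^T\!\!\int_x\phi\,\eta'(u)\sigma^k(u)\,d\beta^k .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:weak}
Entropy solutions are weak solutions. Indeed, taking $\eta(r)=\pm r$ shows that
\eqref{eq:entropy} is an equality for $\eta(r)=r$, and by linearity this holds
for smooth $\varphi,\varrho$ of any sign. Let $X(t)$ be the right-hand side of
\eqref{eq:weak} with $(w_0,z,h)=(\xi,A(u),\sigma(u))$. After an integration by
parts in time, the equality reads $\int_t\varphi'\,((u,\varrho)-X)=0$ a.s.
Letting $\varphi'$ run through a countable dense subset of $C_c^\infty((0,T))$
gives $(u,\varrho)=X$ a.e.
\end{remark}

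The following statements contain \cite[Theorems 2.1 and 2.2]{DGG}.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:A} and \ref{as:noise}, the problem
$\cE(A,\sigma,\xi)$ has exactly one entropy solution $u$, and $u$ is also its
only weak solution. If $\txi$ satisfies Assumption \ref{as:A}\,(b) and $\tu$ is
the solution of $\cE(A,\sigma,\txi)$, then
\begin{equation}\label{eq:contraction}
\esssup_{t\in[0,T]}\E\int_x|u(t)-\tu(t)|\leq\E\int_x|\xi-\txi| .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:stability}
Let $(A,\sigma,\xi)$ and $(A_{(j)},\sigma_{(j)},\xi_{(j)})$, $j\geq1$, satisfy
Assumptions \ref{as:A} and \ref{as:noise} with the same constants, and let $u$
and $u_{(j)}$ be the corresponding solutions. Suppose that $A_{(j)}\to A$
locally uniformly, $\xi_{(j)}\to\xi$ in $L_{m+1}(\Omega\times\T^d)$, and
\begin{equation}\label{eq:sigma conv}
\sup_{x,r}\,\br r^{-(m+1)}|\sigma_{(j)}(x,r)-\sigma(x,r)|^2\to0 .
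\end{equation}
Then $u_{(j)}\to u$ in $\bL_1$.
\end{theorem}

Assumptions \ref{as:A} and \ref{as:noise} are in force from now on.

\section{Preliminaries, approximating sequences}

\subsection{Consequences of the assumptions}
The bound on $\fra'$ is locally integrable, so $\fra$ has one-sided limits at
$0$. They equal $\fra(0)$ by the mean value theorem for $A$. Hence $\fra$ is
continuous, and
\begin{equation}\label{eq:a}
|\fra(r)-\fra(s)|\leq K\Big|\int_s^r|\zeta|^{\frac{m-3}{2}}\,d\zeta\Big|,
\qquad \fra(r)\leq N\br r^{\frac{m-1}2}.
\end{equation}
Going from $r$ to $s$ in unit steps gives
$|\sigma(x,r)-\sigma(x,s)|\leq K|r-s|^{1/2}+K|r-s|$ for all $r,s$, so
\begin{equation}\label{eq:sigma}
\|\sigma(v)-\sigma(\tv)\|_2^2\leq N\big(\|v-\tv\|_2+\|v-\tv\|_2^2\big),
\qquad v,\tv\in\bL_2 .
\end{equation}

\begin{lemma}
Fix $\gamma\in(0,m\wedge2)$. For $|\tau|\leq\delta\leq1$ and $R\geq0$,
\begin{equation}\label{eq:modulus}
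\int_{-R}^R|\fra(r+\tau)-\fra(r)|^2\,dr\leq N\delta^\gamma\br R^m .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:a}. For $|r|\leq2\delta$ the integrand is at most
$N\delta^{m-1}$, which contributes $N\delta^m$. For $|r|>2\delta$ it is at most
$N\delta^2|r|^{m-3}\leq N\delta^\gamma|r|^{m-1-\gamma}$, which contributes
$N\delta^\gamma R^{m-\gamma}$.
\end{proof}

\subsection{Tools from the variational theory}\label{sec:tools}
We quote two standard results. The first is a special case of the theorem of
Krylov and Rozovskii \cite{KR}, see \cite[Theorem 4.2.4]{LR}.

\begin{theorem}\label{thm:KR}
Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces.
Let $F:V\to V^*$ be Lipschitz and satisfy, for some $c,C>0$,
\[
{}_{V^*}\langle F(v)-F(\tv),v-\tv\rangle_V\leq-c\|v-\tv\|_V^2+C\|v-\tv\|_H^2 .
\]
Let $G$ map $\Omega_T\times H$ to the Hilbert--Schmidt operators from $l_2$ to
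$H$. Assume that $G$ is predictable, Lipschitz on $H$ uniformly in $(\omega,t)$,
and that $G(\cdot,0)$ is square integrable on $\Omega_T$. Then for every
$\cF_0$-measurable $v_0\in L_2(\Omega;H)$ the equation
$dv=F(v)\,dt+G(v)\,d\beta$, $v(0)=v_0$, has a solution $v\in L_2(\Omega_T;V)$.
\end{theorem}

The second is It\^o's formula. See \cite[Theorem 4.2.5]{LR} for the continuity
statement, and \cite[Proposition A.1]{DHV} or \cite{Kry} for the formula.

\begin{theorem}\label{thm:Ito}
Let $w,z\in\bH^1$ satisfy \eqref{eq:generic}. Then $w$ has a version with
continuous paths in $L_2(\T^d)$, and $\E\sup_t\int_xw^2<\infty$. If
$\varrho\in C^\infty(\T^d)$, $\eta\in C^2(\R)$ and $\eta''$ is bounded, then
almost surely, for all $t$,
\begin{align*}
\int_x\varrho\,\eta(w(t))=\int_x\varrho\,\eta(w_0)
&+\int_0^t\!\!\int_x\Big(\frac12\varrho\,\eta''(w)|h|^2
-\nabla\big(\varrho\,\eta'(w)\big)\cdot\nabla z\Big)\,ds\\
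&+\int_0^t\!\!\int_x\varrho\,\eta'(w)h^k\,d\beta^k .
\end{align*}
\end{theorem}

The stochastic integral here has mean zero, by Davis' inequality and the moment
bound on $w$.

Let $e_0,e_1,\dots$ be the real trigonometric orthonormal basis of $L_2(\T^d)$,
with $e_0$ constant and $-\Delta e_j=\lambda_je_j$. Put
$|f|_{-1}^2=\sum_{j\geq1}\lambda_j^{-1}|(f,e_j)|^2$ for real or $l_2$-valued $f$.

\begin{lemma}\label{lem:H-1}
Let $p\in[2,\infty)$, and let $w\in\bL_p$ and $z\in\bL_{p/(p-1)}$ satisfy
\eqref{eq:generic}, with $\int_xw=0$ a.e. Then
\[
2\,\E\int_{t,x}wz\leq\E|w_0|_{-1}^2+\E\int_t|h|_{-1}^2 .
\]
\end{lemma}

\begin{proof}
Take $\varrho=e_j$ in \eqref{eq:weak} and apply the scalar It\^o formula to the
square. After localisation and dominated convergence,
\[
2\lambda_j\,\E\int_t(w,e_j)(z,e_j)\leq\E(w_0,e_j)^2+\E\int_t|(h,e_j)|^2 .
\]
Multiply by $\lambda_j^{-1}e^{-\tau\lambda_j}$, where $\tau>0$, and sum over
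$j\geq1$. The left-hand side becomes $2\,\E\int_{t,x}z\,e^{\tau\Delta}w$, and
$e^{\tau\Delta}w\to w$ in $\bL_p$ as $\tau\to0$.
\end{proof}

\begin{corollary}\label{cor:H1}
Let $B\in C^1(\R)$ with $0<\inf B'\leq\sup B'<\infty$, and let $v\in\bL_2$ solve
$dv=\Delta B(v)\,dt+g^k\,d\beta^k$, $v(0)=v_0$. Then for all $y$
\begin{equation}\label{eq:shift}
2\,\E\int_{t,x}(v^y-v)\big(B(v^y)-B(v)\big)
\leq|y|^2\Big(\E\int_xv_0^2+\|g\|_2^2\Big).
\end{equation}
In particular $v,B(v)\in\bH^1$, so Theorem \ref{thm:Ito} applies to $v$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:H-1} to $w=v^y-v$, and note that
$|f^y-f|_{-1}^2\leq|y|^2\int_x|f|^2$ by Parseval's identity. Since $\inf B'>0$,
\eqref{eq:shift} bounds the difference quotients of $v$ in $\bL_2$.
\end{proof}

\subsection{Approximating sequences}
The point of the next definition is that the noise is required to be only
asymptotically of the form $\sigma(u_n)$.

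\begin{definition}\label{def:approx}
An \emph{approximating sequence} for $\cE(A,\sigma,\xi)$ is a sequence $(u_n)$
of solutions of equations
\begin{equation}\label{eq:un}
du_n=\Delta A_n(u_n)\,dt+g_n^k\,d\beta^k,\qquad u_n(0)=\xi_n,\qquad
A_n(r)=\int_0^r\fra_n^2(s)\,ds,
\end{equation}
such that:
\begin{enumerate}[(a)]
\item each $\fra_n$ is continuous with $0<\inf\fra_n\leq\sup\fra_n<\infty$,
$\fra_n\to\fra$ locally uniformly, and $\fra_n(r)\leq N\br r^{(m-1)/2}$;
\item $\xi_n\to\xi$ in $L_2(\Omega\times\T^d)$ and
$\sup_n\big(\|u_n\|_{m+1}+\|g_n\|_2\big)<\infty$;
\item $\|g_n-\sigma(u_n)\|_2\to0$.
\end{enumerate}
\end{definition}

We define $\Psi_{n,f}$ and $\Psi_n$ as $\Psi_f$ and $\Psi$, with $\fra_n$ in
place of $\fra$.

\begin{lemma}\label{lem:approx}
If (a) holds, then for each $\theta>0$ there is $N_\theta$ such that, for all
large $n$ and all $r,s\in\R$,
\begin{equation}\label{eq:monotone}
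|r-s|^2\leq\theta\big(\br r^{m+1}+\br s^{m+1}\big)
+N_\theta(r-s)\big(A_n(r)-A_n(s)\big).
\end{equation}
If $u_n$ solve \eqref{eq:un} and (a), (b) hold, then
$\sup_n\|\nabla\Psi_n(u_n)\|_2<\infty$ and
\begin{equation}\label{eq:equi}
\lim_{\eps\to0}\,\limsup_{n\to\infty}\,\sup_{|y|\leq\eps}\|u_n^y-u_n\|_2=0 .
\end{equation}
\end{lemma}

\begin{proof}
The set where $|r-s|^2\geq\theta(\br r^{m+1}+\br s^{m+1})$ is compact, because
$m>1$, and it misses the diagonal. On this set $(r-s)(A_n(r)-A_n(s))$ converges
uniformly to a positive continuous function. This gives \eqref{eq:monotone}.

By the Cauchy--Schwarz inequality,
$|\Psi_n(r)-\Psi_n(s)|^2\leq(r-s)(A_n(r)-A_n(s))$, so \eqref{eq:shift} gives the
gradient bound. Finally, \eqref{eq:shift} and \eqref{eq:monotone} yield
$\|u_n^y-u_n\|_2^2\leq N\theta+NN_\theta|y|^2$ for large $n$, and
\eqref{eq:equi} follows.
\end{proof}

\section{Asymptotic $L_1$-contraction}

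\begin{theorem}\label{thm:contraction}
Let $(u_n)$ and $(\tu_n)$ be approximating sequences for $\cE(A,\sigma,\xi)$ and
$\cE(A,\sigma,\txi)$. Then for every interval $I\subset[0,T]$
\[
\limsup_{n\to\infty}\E\int_I\int_x|u_n-\tu_n|\,dt\leq|I|\,\E\int_x|\xi-\txi| .
\]
\end{theorem}

\begin{proof}
The data of $\tu_n$ are denoted by $\tfra_n,\tg_n,\txi_n$. By
Definition \ref{def:approx}\,(a) and (c),
\[
\theta_n:=\|g_n-\sigma(u_n)\|_2^2+\|\tg_n-\sigma(\tu_n)\|_2^2
+\sup_r\frac{|\fra_n(r)-\fra(r)|^2+|\tfra_n(r)-\fra(r)|^2}{\br r^m}\to0 .
\]

\emph{Step 1: It\^o's formula.}
Since $\bar\kappa(m\wedge2)>1$, we can fix $\gamma\in(0,m\wedge2)$ and $\nu$
with $2/\gamma<\nu<2\bar\kappa$. For $\eps\in(0,1)$ put $\delta=\eps^\nu$, and
define $\eta$ by $\eta(0)=\eta'(0)=0$ and
\[
\eta''(r)=c_\eps\frac{(1-|r|/\delta)^+}{|r|+\eps^{2\bar\kappa}},\qquad
\frac1{c_\eps}=\int_0^1\frac{1-s}{s+\eps^{2\bar\kappa-\nu}}\,ds .
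\]
Then $\eta''$ is continuous, vanishes outside $[-\delta,\delta]$ and has
integral $2$. Hence $|r|-\delta\leq\eta(r)\leq|r|$. Also $c_\eps\to0$ as
$\eps\to0$, because $\nu<2\bar\kappa$.

For $|y|\leq\eps$ we apply Theorem \ref{thm:Ito} to $w=u_n-\tu_n^y$, with
$\varrho=1$. With $a=\fra_n(u_n)$, $b=\tfra_n(\tu_n^y)$, $P=\nabla u_n$ and
$Q=\nabla\tu_n^y$, the product $-\nabla w\cdot\nabla z$ is
\[
-(P-Q)\cdot(a^2P-b^2Q)=(a-b)^2P\cdot Q-|aP-bQ|^2\leq(a-b)^2P\cdot Q .
\]
Therefore, for every $t$,
\begin{equation}\label{eq:after Ito}
\E\int_x|u_n(t)-\tu_n^y(t)|\leq\delta+\E\int_x|\xi_n-\txi_n^y|+S(y)+D(y),
\end{equation}
where
\[
S(y)=\frac12\,\E\int_0^t\!\!\int_x\eta''(w)|g_n-\tg_n^y|^2\,ds,\qquad
D(y)=\E\int_0^t\!\!\int_x\eta''(w)(a-b)^2P\cdot Q\,ds .
\]

\emph{Step 2: the noise term.}
By Assumption \ref{as:noise}, since $\delta\leq1$,
\[
\eta''(r-s)|\sigma(x,r)-\sigma(x+y,s)|^2
\leq2K^2\br r^2\,\eta''(r-s)\big(|r-s|+\eps^{2\bar\kappa}\big)
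\leq2K^2\br r^2c_\eps .
\]
We replace $g_n,\tg_n$ by $\sigma(u_n),\sigma(\tu_n)$ using the triangle
inequality, and get
\begin{equation}\label{eq:S}
S(y)\leq Nc_\eps+N\theta_n\sup\eta'' .
\end{equation}

\emph{Step 3: the gradient term.}
This term is small only after averaging in $y$. Let
\[
\Gamma_n(r,s)=\int_0^r\!\!\int_0^s\eta''(r'-s')\,
|\fra_n(r')-\tfra_n(s')|^2\,ds'\,dr' .
\]
Its integrand is bounded and continuous. In the variables $x$ and $x'=x+y$, the
chain rule in $H^1$, used once in each variable, shows that the integrand of
$D(y)$ equals
\[
\nabla_x\cdot\nabla_{x'}\big[\Gamma_n\big(u_n(x),\tu_n(x')\big)\big].
\]
Integrating by parts in $x$ and in $x'$, we obtain
\[
\int_y\rho_\eps(y)D(y)=-\E\int_0^t\!\!\int_{x,x'}
\Delta\rho_\eps(x'-x)\,\Gamma_n\big(u_n(x),\tu_n(x')\big)\,ds .
\]
Now $|\fra_n(r')-\tfra_n(s')|^2\leq
3|\fra(r')-\fra(s')|^2+3\theta_n(\br{r'}^m+\br{s'}^m)$. Since $\eta''$ has
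integral $2$ and vanishes outside $[-\delta,\delta]$, \eqref{eq:modulus} gives
\[
|\Gamma_n(r,s)|\leq N(\delta^\gamma+\theta_n)\big(\br r^{m+1}+\br s^{m+1}\big).
\]
Both sequences are bounded in $\bL_{m+1}$, so
\begin{equation}\label{eq:D}
\int_y\rho_\eps(y)D(y)\leq N\eps^{-2}(\eps^{\nu\gamma}+\theta_n).
\end{equation}

\emph{Step 4: conclusion.}
Integrate \eqref{eq:after Ito} against $\rho_\eps(y)$ and over $t\in I$, insert
\eqref{eq:S} and \eqref{eq:D}, and let $n\to\infty$ with $\eps$ fixed. This gives
\begin{align*}
\limsup_{n\to\infty}\E\int_I\int_x|u_n-\tu_n|\,dt
&\leq|I|\sup_{|y|\leq\eps}\E\int_x|\xi-\txi^y|
+N\big(\eps^\nu+c_\eps+\eps^{\nu\gamma-2}\big)\\
&\quad+\limsup_{n\to\infty}\sup_{|y|\leq\eps}\|\tu_n^y-\tu_n\|_1 .
\end{align*}
It remains to let $\eps\to0$, using $\nu\gamma>2$, \eqref{eq:equi}, and the
continuity of translations in $L_1$.
\end{proof}

\begin{corollary}\label{cor:limit}
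Every approximating sequence for $\cE(A,\sigma,\xi)$ converges in $\bL_1$ to an
entropy solution of $\cE(A,\sigma,\xi)$.
\end{corollary}

\begin{proof}
Subsequences of $(u_n)$ are again approximating sequences. Applying
Theorem \ref{thm:contraction} to any two of them shows that $(u_n)$ is Cauchy in
$\bL_1$. Let $u$ be the limit. By the bound in $\bL_{m+1}$ we have
$u\in\bL_{m+1}$ and $u_n\to u$ in $\bL_2$. Hence $g_n\to\sigma(u)$ in $\bL_2$,
by \eqref{eq:sigma}. Passing to a subsequence, we may assume that $u_n\to u$ a.e.

Let $f\in C_b(\R)$. We have $|\Psi_{n,f}(r)|\leq N\br r^{(m+1)/2}$ and
\begin{equation}\label{eq:chain}
\nabla\Psi_{n,f}(u_n)=f(u_n)\nabla\Psi_n(u_n).
\end{equation}
By Lemma \ref{lem:approx}, $\Psi_{n,f}(u_n)$ is thus bounded in $\bH^1$. It
converges to $\Psi_f(u)$ a.e., hence also weakly in $\bH^1$. This includes the
case $f=1$. As $f(u_n)\to f(u)$ boundedly and a.e., we can take weak limits in
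\eqref{eq:chain}, which gives Definition \ref{def:solution}\,(ii).

Let $\eta,\phi$ be as in (iii). Constants added to $q_\eta$ do not affect
\eqref{eq:entropy}, so assume $q_\eta(0)=0$, and set
$q_n(r)=\int_0^r\eta'\fra_n^2\,ds$. By Theorem \ref{thm:Ito} and the product
rule, \eqref{eq:entropy} holds with equality when
$u,\xi,\Psi,q_\eta,\sigma(u)$ are replaced by $u_n,\xi_n,\Psi_n,q_n,g_n$.
Since $\eta'$ and $\eta''$ are bounded and continuous,
\[
\eta'(u_n)g_n\to\eta'(u)\sigma(u)\ \text{ in }\bL_2,\qquad
\eta''(u_n)|g_n|^2\to\eta''(u)|\sigma(u)|^2\ \text{ in }\bL_1 .
\]
Moreover $\eta$ is Lipschitz, and $q_n(u_n)\to q_\eta(u)$ in $\bL_1$ by uniform
integrability, as $|q_n(r)|\leq N\br r^m$. So all terms except the one
containing $\nabla\Psi_n(u_n)$ converge in $L_1(\Omega)$. For that term, the
weak convergence in \eqref{eq:chain} with $f=\sqrt{\eta''}$ gives, for every
$U\in\cF$,
\[
\E\,\mathbf 1_U\int_{t,x}\phi\,\eta''(u)|\nabla\Psi(u)|^2
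\leq\liminf_{n\to\infty}\E\,\mathbf 1_U\int_{t,x}
\phi\,\eta''(u_n)|\nabla\Psi_n(u_n)|^2 .
\]
Thus \eqref{eq:entropy} holds after integration over any $U\in\cF$, and hence
almost surely.
\end{proof}

\section{Two approximations and proof of Theorems \ref{thm:main}--\ref{thm:stability}}

From here on we take
\[
\fra_n=(\fra\wedge n)+1/n,\qquad A_n(r)=\int_0^r\fra_n^2(s)\,ds,
\]
so that Definition \ref{def:approx}\,(a) holds. Let $\sigma_n(x,\cdot)$ be the
piecewise linear interpolation of $\sigma(x,\cdot)$ on the grid
$n^{-1}\mathbb Z$. It is Lipschitz with constant $Kn^{1/2}$, and
$|\sigma_n-\sigma|\leq Kn^{-1/2}$. For existence we use the equation
\begin{equation}\label{eq:smoothed}
du_n=\Delta A_n(u_n)\,dt+\sigma_n^k(\rho_{1/n}*u_n)\,d\beta^k,\qquad u_n(0)=\xi .
\end{equation}
For uniqueness we use, with a given $u\in\bL_{m+1}$, the equation
\begin{equation}\label{eq:frozen}
dv_n=\Delta A_n(v_n)\,dt+\sigma^k(u)\,d\beta^k,\qquad v_n(0)=\xi .
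\end{equation}

\begin{lemma}\label{lem:solvable}
Equations \eqref{eq:smoothed} and \eqref{eq:frozen} have solutions such that
\[
\|u_n\|_{m+1}^{m+1}\leq N\,\E\int_x\br\xi^{m+1},\qquad
\|v_n\|_{m+1}^{m+1}\leq N\,\E\int_x\br\xi^{m+1}+N\|u\|_{m+1}^{m+1},
\]
where $N$ depends only on $m,K,d,T$.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:KR} with $V=L_2(\T^d)$, $H=H^{-1}(\T^d)$ and
$V^*=H^{-2}(\T^d)$, the inner product of $H$ being
$(\,\cdot\,,(1-\Delta)^{-1}\cdot\,)$. The map $F(v)=\Delta A_n(v)$ is Lipschitz
from $V$ to $V^*$. For $w=v-\tv$ and $z=A_n(v)-A_n(\tv)$,
\[
{}_{V^*}\langle\Delta z,w\rangle_V=-(z,w)+(z,(1-\Delta)^{-1}w)
\leq-n^{-2}\|w\|_V^2+(n+1)^2\|w\|_V\|w\|_H,
\]
and Young's inequality gives the condition on $F$. The noise in
\eqref{eq:smoothed} is Lipschitz from $H$ to $L_2(\T^d;l_2)$, since convolution
with $\rho_{1/n}$ is bounded from $H$ to $V$. The noise in \eqref{eq:frozen}
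does not depend on the unknown. So both equations have solutions in $\bL_2$, and
by Corollary \ref{cor:H1} It\^o's formula applies to them.

Let $(v,\bar v)$ stand for either $(u_n,\rho_{1/n}*u_n)$ or $(v_n,u)$. In both
cases the noise coefficient $g$ satisfies $|g|\leq2K\br{\bar v}$. For $R\geq1$
define $\eta$ by $\eta(0)=\eta'(0)=0$ and $\eta''(r)=(|r|\wedge R)^{m-1}$. As
$\eta''(\lambda r)\geq\lambda^{m-1}\eta''(r)$ for $\lambda\in[0,1]$, Taylor's
formula gives $r^2\eta''(r)\leq m(m+1)\eta(r)$. Since $\eta''$ is
non-decreasing in $|r|$,
\[
\eta''(r)s^2\leq\eta''(r)r^2+\eta''(s)s^2\leq N\big(\eta(r)+\eta(s)\big).
\]
We use this with $s=1$ and $s=\bar v$ in It\^o's formula and drop the
non-positive gradient term:
\[
\E\int_x\eta(v(t))\leq\E\int_x|\xi|^{m+1}
+N\,\E\int_0^t\!\!\int_x\big(1+\eta(v)+\eta(\bar v)\big)\,ds .
\]
All terms are finite, as $\eta$ grows quadratically. In the first case
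$\int_x\eta(\bar v)\leq\int_x\eta(v)$ by Jensen's inequality, and in the second
$\eta(\bar v)\leq|u|^{m+1}$. Apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

By this lemma and the linear growth of the noise, both $(u_n)$ and $(v_n)$
satisfy (a) and (b) of Definition \ref{def:approx}. Only (c) remains to be
checked.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} By \eqref{eq:equi},
\[
\|\rho_{1/n}*u_n-u_n\|_2\leq\sup_{|y|\leq1/n}\|u_n^y-u_n\|_2\to0 .
\]
Together with \eqref{eq:sigma} and $|\sigma_n-\sigma|\leq Kn^{-1/2}$, this gives
$\|\sigma_n(\rho_{1/n}*u_n)-\sigma(u_n)\|_2\to0$. So $(u_n)$ is an approximating
sequence, and by Corollary \ref{cor:limit} it converges to an entropy solution.

\emph{Uniqueness and contraction.} Let $u$ be any weak solution of
$\cE(A,\sigma,\xi)$, and let $v_n$ solve \eqref{eq:frozen} with this $u$. Then
\[
d(v_n-u)=\Delta\big(A_n(v_n)-A(u)\big)\,dt,\qquad(v_n-u)(0)=0,
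\]
and in particular $\int_x(v_n-u)=0$. Since $|A_n(r)|+|A(r)|\leq N\br r^m$,
Lemma \ref{lem:H-1} applies with $p=m+1$ and gives
$\E\int_{t,x}(v_n-u)(A_n(v_n)-A(u))\leq0$. Consequently
\[
\E\int_{t,x}(v_n-u)\big(A_n(v_n)-A_n(u)\big)
\leq\|v_n-u\|_{m+1}\,\|A(u)-A_n(u)\|_{(m+1)/m},
\]
which tends to $0$ by Lemma \ref{lem:solvable} and dominated convergence. By
\eqref{eq:monotone}, $\limsup_n\|v_n-u\|_2^2\leq N\theta$ for every $\theta>0$.
Hence $v_n\to u$ in $\bL_2$, and $\|\sigma(u)-\sigma(v_n)\|_2\to0$ by
\eqref{eq:sigma}. This is condition (c) for $(v_n)$.

We have shown that every weak solution is the limit of an approximating
sequence. For weak solutions $u,\tu$ with initial conditions $\xi,\txi$,
Theorem \ref{thm:contraction} therefore gives
\[
\E\int_I\int_x|u-\tu|\,dt\leq|I|\,\E\int_x|\xi-\txi|
\]
for all intervals $I\subset[0,T]$. This is \eqref{eq:contraction}, by Lebesgue's
differentiation theorem. Taking $\txi=\xi$ shows that weak solutions are unique,
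and by Remark \ref{rem:weak} so are entropy solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $u_{j,n}$ solve \eqref{eq:smoothed} for the data
$(A_{(j)},\sigma_{(j)},\xi_{(j)})$, and let $g_{j,n}$ be its noise coefficient.
By the preceding proof we can pick $n(j)\geq j$ with
\[
\|u_{j,n(j)}-u_{(j)}\|_1+\|g_{j,n(j)}-\sigma_{(j)}(u_{j,n(j)})\|_2\leq1/j .
\]
We claim that $(u_{j,n(j)})_j$ is an approximating sequence for
$\cE(A,\sigma,\xi)$. By \eqref{eq:a}, the functions $\fra_{(j)}$ are locally
uniformly bounded and equicontinuous, and $A_{(j)}\to A$ identifies each of
their limit points as $\fra$. So $\fra_{(j)}\to\fra$ locally uniformly, and (a)
follows. Lemma \ref{lem:solvable} gives (b). Condition (c) follows from (b),
\eqref{eq:sigma conv} and the choice of $n(j)$. By Corollary \ref{cor:limit} and
uniqueness, $u_{j,n(j)}\to u$ in $\bL_1$, and hence $u_{(j)}\to u$.
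\end{proof}

\end{document}
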